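\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\widetilde{\mathcal T}}

\title[The moving point-scatterer limit]{A short derivation of the moving
point-scatterer model using reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
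We consider the three-dimensional wave equation with a resonant potential that
shrinks to a point on a subsonic trajectory. Li, Hu, and Liu proved that the
solutions converge to the field of a moving point-like scatterer, whose strength
obeys a first-order differential equation. We give a simpler, self-contained
proof. The retarded potential is written so that no implicit retarded time has
to be expanded, and the limit is identified by testing the equation against the
resonant density. No corrector and no smoothing of the data are needed. The
proof covers $C^2$ trajectories, in place of $C^4$, and bounded measurable
scattering parameters of either sign.
\end{abstract}

\maketitle

\section{Introduction}

Small targets in radar, sonar, and acoustic imaging are often modeled as points.
This idea goes back to Foldy~\cite{Foldy}, and its mathematical form is the
theory of point interactions presented in the monograph~\cite{AGHH}. Albeverio
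and H{\o}egh-Krohn~\cite{AH} showed that a fixed point interaction in three
dimensions arises as a limit of shrinking potentials tuned to a zero-energy
resonance.

Several time-dependent versions have been studied. Noja and
Posilicano~\cite{NP} reduced the wave equation with fixed point interactions to
differential equations for the strengths at the centers. Mantile and
Posilicano~\cite{MP} derived a point-scatterer approximation for a small fixed
inclusion of high contrast. Moving centers were treated for the Schr\"odinger
equation by Dell'Antonio, Figari, and Teta~\cite{DFT} and by
Posilicano~\cite{Pos}.

Recently, Li, Hu, and Liu~\cite[Theorem~3.5]{LHL} established the short-range
limit for the wave equation with a moving center. This is the main theorem of
their paper, and it supplies the model for their reconstruction algorithm. Their
proof, the only one we know, expands an implicitly defined retarded time to
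second order. It then builds an approximate solution, with a corrector obtained
from a time-dependent Fredholm problem. Since that construction requires smooth
data, two approximation arguments follow, one for the scattering parameter and
one for the jump of the incident wave.

In this paper, we prove the same theorem without these steps. There are two
changes.
\begin{enumerate}
\item We integrate over the light cone instead of over the points of the
scatterer. The delay is then explicit, and the first-order term comes from one
differentiation under the integral sign. It has the symmetric form
$\frac12(\partial_t\cH+\cH\partial_t)$, where $\cH$ is a convolution that depends
only on the velocity. Thus the acceleration term in the limit requires no
separate computation.
\item We pass to a weak limit instead of constructing an approximate solution.
By reciprocity, the expansion is applied to a test function. The solution, the
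incident wave, and the scattering parameter are never differentiated.
\end{enumerate}
As a by-product, the model is justified for $C^2$ trajectories. This is the class
in which the inverse problem of~\cite{LHL} is posed, while the derivation there
assumes $C^4$.

From~\cite{LHL} we keep the rescaling, the exponential barrier, and the use of
parity, but none of the results of that paper is assumed. Expanding a retarded
potential in the delay is a classical device of electron
theory~\cite[Chapter~16]{Jackson}. Taking a weak limit and testing against the
null vector of the leading operator follows the moment method of kinetic theory;
see, e.g., Mellet~\cite{Mellet}.

Section~\ref{sec:formulation} states the assumptions and the short-range model.
Section~\ref{sec:derivation} contains three lemmas and the convergence result,
Theorem~\ref{thm:limit}. Section~\ref{sec:conclusion} concludes the paper.

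\section{Problem formulation}\label{sec:formulation}

Fix a wave speed $c>0$ and a final time $T>0$. An emitter of strength
$\varphi(t)$ follows the path $\bz(t)$, and a scatterer with profile $m$ and
scattering parameter $\alpha(t)$ follows the path $\by(t)$. All functions are
real-valued. Our hypotheses, which are implied by those of~\cite{LHL}, are as
follows.
\begin{enumerate}
\item We have $\varphi\in C([0,T])$ and $\alpha\in L^\infty(0,T)$.
\item (Subsonic condition) We have $\by,\bz\in C^2([0,T];\R^3)$ and
$|\by'|,|\bz'|<c_0$ for some $c_0<c$.
\item (Separation condition) The sets $\by([0,T])$ and $\bz([0,T])$ are
disjoint.
\item The profile $m\in C^1(\R^3)$ satisfies $m\ge0$, $m\not\equiv0$, and
$m(-\bxi)=m(\bxi)$. It vanishes outside a closed ball $K$ with center $0$.
\end{enumerate}
We extend $\alpha$ and $\varphi$ by zero. We extend $\by$ to a $C^2$ curve on
$\R$ with $|\by'|<c_0$ and with $\by''$ compactly supported. The choice of
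extension does not affect the problem below. We write $D=K\times[0,T]$.

\subsection{Incident field}

The retarded and advanced fundamental solutions $E^+=E$ and $E^-$ of
$c^{-2}\partial_t^2-\Delta$ act by
\begin{equation}\label{eq:potential}
(E^\pm*\rho)(\bx,t)=\int_{\R^3}\rho\bigl(\bx-\bzeta,\,t\mp|\bzeta|/c\bigr)
\frac{d\bzeta}{4\pi|\bzeta|}.
\end{equation}
By Fubini's theorem, these two operators are transposes of each other. We call
this property \emph{reciprocity}.

The incident field $\uin=E*(\varphi(t)\delta_{\bz(t)})$ vanishes for
$ct<|\bx-\bz(0)|$. Elsewhere it is the Li\'enard--Wiechert potential
\[
\uin(\bx,t)=\frac{\varphi(\tau)}
{4\pi\bigl(|\bx-\bz(\tau)|-\bz'(\tau)\cdot(\bx-\bz(\tau))/c\bigr)},
\qquad c(t-\tau)=|\bx-\bz(\tau)|.
\]
By the subsonic condition, $\tau$ is unique and continuous in $(\bx,t)$. By
separation, the denominator has a positive lower bound near the path of the
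scatterer. Moreover, $ct-|\by(t)-\bz(0)|$ is strictly increasing, so the
scatterer meets the wavefront at only one time $T_0$. Hence the functions
\[
F_\eps(\bxi,t)=\uin(\by(t)+\eps\bxi,t),\qquad F(t)=\uin(\by(t),t)
\]
satisfy, for some constant $C_0$ and all small $\eps>0$,
\begin{equation}\label{eq:forcing}
|F_\eps|\le C_0\ \text{ on }D,\qquad
\lim_{\eps\to0}F_\eps(\bxi,t)=F(t)\ \text{ for }t\ne T_0.
\end{equation}
Nothing else about the incident field will be used.

\subsection{Short-range potential model}\label{sec:model}

Let $\bbeta=\by'/c$ and $\gamma=(1-|\bbeta|^2)^{-1/2}$. On
$X=L^2(K,m\,d\bxi)$, consider the operator
\[
\cT_tw=g_t*(mw),\qquad
g_t(\br)=\frac1{4\pi\sqrt{\gamma^{-2}|\br|^2+(\bbeta\cdot\br)^2}}.
\]
Convolution with a kernel indexed by $t$ is always taken in space, at that time
$t$. Denote by $\nu_t$ the largest eigenvalue of $\cT_t$, and by $\psi_t$ the
corresponding eigenfunction with $\int m\psi_t\,d\bxi=\nu_t$; see
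Lemma~\ref{lem:eigenpair}. As in~\cite{LHL}, the coupling is
\begin{equation}\label{eq:coupling}
\lambda_\eps=\lambda_0+\eps\lambda_1,\quad
\lambda_0(t)=\frac1{\nu_t},\quad
\lambda_1(t)=-\frac{\alpha(t)}{J_t},\quad
J_t=\int_Km\psi_t^2\,d\bxi.
\end{equation}
With $V_\eps(\bx,t)=\eps^{-2}\lambda_\eps(t)\,m((\bx-\by(t))/\eps)$, the model
reads
\begin{equation}\label{eq:model}
\begin{cases}
(c^{-2}\partial_t^2-\Delta-V_\eps)u_\eps=\varphi(t)\delta_{\bz(t)}
&\text{in }\R^3\times(-\infty,T),\\
u_\eps=0&\text{for }t<0.
\end{cases}
\end{equation}
For locally integrable $u_\eps$, this is equivalent to
\begin{equation}\label{eq:volterra}
u_\eps=\uin+E*(V_\eps u_\eps),\qquad u_\eps=0\ \text{ for }t<0.
\end{equation}
For fixed small $\eps$, both $V_\eps$ and $V_\eps\uin$ are bounded. Polar
coordinates in~\eqref{eq:potential} give, for $\rho$ vanishing at negative times,
\[
\|(E*\rho)(\cdot,t)\|_{L^p}\le c^2\int_0^t(t-s)\|\rho(\cdot,s)\|_{L^p}\,ds,
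\qquad p=1,\infty.
\]
Thus~\eqref{eq:volterra} is a Volterra equation. The case $p=\infty$ shows that
its successive approximations, started at $0$, converge to a solution. The case
$p=1$ and Gronwall's inequality, applied to $V_\eps$ times the difference of two
solutions, give uniqueness.

\section{Derivation of the moving point-scatterer model}\label{sec:derivation}

Taking $ct$ as the time variable, we assume $c=1$ in this section, except in the
statement of Theorem~\ref{thm:limit}. Thus $\bbeta=\by'$ and $c_0<1$. The test
function in our proof is the \emph{resonant density}
\[
\mu_t=\lambda_0(t)\,m\psi_t,\qquad\text{which satisfies}\qquad
g_t*\mu_t=\psi_t,\quad\int\mu_t\,d\bxi=1.
\]
The identity $\psi_t=g_t*\mu_t$ defines $\psi_t$ on all of $\R^3$. We write
$\psi(\bxi,t)=\psi_t(\bxi)$ and $\mu(\bxi,t)=\mu_t(\bxi)$. The first lemma
combines the usual Perron--Frobenius argument with the perturbation of a simple
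eigenvalue~\cite{Kato}; compare~\cite[Lemma~3.1]{LHL}.

\begin{lemma}\label{lem:eigenpair}
The eigenvalue $\nu_t$ is positive and simple, and $\psi_t$ is positive and even.
Moreover, $\lambda_0\in C^1(\R)$ and $\psi,\mu\in C^1(\R^3\times\R)$.
\end{lemma}

\begin{proof}
The kernel $g_t$ is positive, even, and locally square integrable. Hence $\cT_t$
is compact and self-adjoint, and $\nu_t>0$ is the maximum of its quadratic form
on the unit sphere of $X$. A maximizer $w$ cannot change sign, since $|w|$ would
then give a larger value. Thus every eigenfunction for $\nu_t$ has
$\int mw\,d\bxi\ne0$, and the eigenspace is one-dimensional. It follows that
$\psi_t$ is well defined, that $\mu_t\ge0$, and that $\psi_t=g_t*\mu_t>0$. By
uniqueness, $\psi_t(-\bxi)=\psi_t(\bxi)$.

Since $|\br|g_t(\br)$ is a smooth function of $\bbeta(t)$ and $\br/|\br|$, the
map $t\mapsto g_t$ is $C^1$ into $L^2_{\rm loc}$ and continuous into
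$W^{1,1}_{\rm loc}$. In particular, $\cT_t$ is $C^1$ in operator norm. By the
min--max principle, locally in $t$ a fixed circle $\Gamma$ separates $\nu_t$ from
the rest of the spectrum. The projection of the constant function $1$ onto the
eigenspace,
\[
w_t=\frac1{2\pi i}\oint_\Gamma(\sigma-\cT_t)^{-1}1\,d\sigma,
\]
is therefore nonzero and $C^1$ in $X$. Hence its Rayleigh quotient $\nu_t$ is
$C^1$, and $\mu_t=mw_t/\int mw_t\,d\bxi$ is $C^1$ in $L^2(K)$. Consequently,
$\psi=g_t*\mu_t$ and $\partial_t\psi$ are jointly continuous. Then
$\mu=\lambda_0m\psi$ is continuous, and so is $\nabla\psi=(\nabla g_t)*\mu_t$.
Thus $\psi$ and $\mu$ are $C^1$.
\end{proof}

We now rescale the potentials~\eqref{eq:potential}. For a locally bounded
function $w(\bxi,t)$ supported in $K\times\R$, set
\[
w^\eps(\bx,t)=\eps^{-3}w\Bigl(\frac{\bx-\by(t)}{\eps},t\Bigr),\qquad
(\cG_\eps^\pm w)(\bxi,t)=\eps\,(E^\pm*w^\eps)(\by(t)+\eps\bxi,t).
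\]
The operators $\cG_\eps^\pm$ preserve nonnegativity. They are also transposes of
each other, by reciprocity and the identity
\[
\iint v\,\cG_\eps^\pm w\,d\bxi\,dt=\eps\iint v^\eps\,(E^\pm*w^\eps)\,d\bx\,dt
\]
for compactly supported $v$ and $w$. Replacing $\bzeta$ by $\eps\bzeta$
in~\eqref{eq:potential} gives the explicit formula
\begin{equation}\label{eq:cone}
(\cG_\eps^\pm w)(\bxi,t)=\int_{\R^3}
w\Bigl(\bxi-\bzeta+\frac{\by(t)-\by(t\mp\eps|\bzeta|)}{\eps},\,
t\mp\eps|\bzeta|\Bigr)\frac{d\bzeta}{4\pi|\bzeta|}.
\end{equation}
Its expansion involves the operators
\[
(\cH^\pm w)(\bxi,t)=\frac1{4\pi}\int_{\R^3}
w\bigl(\bxi-\bzeta\pm|\bzeta|\bbeta(t),t\bigr)\,d\bzeta,\qquad
\cB^\pm=\tfrac12\bigl(\partial_t\cH^\pm+\cH^\pm\partial_t\bigr),
\]
where the products denote composition.

\begin{lemma}\label{lem:expansion}
Let $w\in C(\R^3\times\R)$ be supported in $K\times\R$. Then
$\cG_\eps^\pm w\to g_t*w$ uniformly on $D$ as $\eps\to0$, and
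\begin{equation}\label{eq:H}
\cH^\pm w=h_t^\pm*w,\qquad
h_t^\pm(\br)=\frac{\gamma^2}{4\pi}\pm\gamma^2(\bbeta\cdot\br)g_t(\br)
\ge\frac1{8\pi}.
\end{equation}
If $w$ is $C^1$, then $\cB^\pm w$ is continuous and, uniformly on $D$,
\begin{equation}\label{eq:expansion}
\cG_\eps^\pm w=g_t*w\mp\eps\,\cB^\pm w+o(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Write $s=|\bzeta|$. The spatial argument of $w$ in~\eqref{eq:cone} equals
\[
\bxi-\bzeta\pm s\int_0^1\bbeta(t\mp\theta\eps s)\,d\theta.
\]
It is $C^1$ in $\eps$ up to $\eps=0$, where it has the value
$\bxi-\bzeta\pm s\bbeta$ and the derivative $-\frac12s^2\bbeta'$. Its distance
from $\bxi$ is at least $(1-c_0)s$, so for $\bxi\in K$ only the fixed ball
$s\le\operatorname{diam}K/(1-c_0)$ contributes to the integral. Hence
$\cG_\eps^\pm w$ is jointly continuous on $[0,1]\times D$. If $w$ is $C^1$, so is
the derivative $\partial_\eps\cG_\eps^\pm w$, and
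\[
\partial_\eps\cG_\eps^\pm w\big|_{\eps=0}
=\mp\frac1{4\pi}\int_{\R^3}
\bigl(\partial_tw\pm\tfrac12s\bbeta'\cdot\nabla w\bigr)
(\bxi-\bzeta\pm s\bbeta,t)\,d\bzeta
=\mp\cB^\pm w.
\]
The last equality is the chain rule applied to $\partial_t(\cH^\pm w)$.

It remains to identify $\cG_0^\pm$ and $\cH^\pm$. Since $|\bbeta|<1$, the
substitution $\br=\bzeta\mp s\bbeta$ is a bi-Lipschitz bijection of $\R^3$. Its
Jacobian is $j=1\mp\bbeta\cdot\bzeta/s\in(0,2)$. From $\bzeta=\br\pm s\bbeta$ we
obtain
\[
sj=\gamma^{-2}s\mp\bbeta\cdot\br,\qquad
|\br|^2=\gamma^{-2}s^2\mp2s\,\bbeta\cdot\br.
\]
Therefore $(sj)^2=\gamma^{-2}|\br|^2+(\bbeta\cdot\br)^2$ and
$s=\gamma^2(sj\pm\bbeta\cdot\br)$, which give
\[
\frac{d\bzeta}{4\pi s}=\frac{d\br}{4\pi sj}=g_t(\br)\,d\br,\qquad
\frac{d\bzeta}{4\pi}=s\,g_t(\br)\,d\br=h_t^\pm(\br)\,d\br.
\]
Thus $\cG_0^\pm w=g_t*w$ and $\cH^\pm w=h_t^\pm*w$, with
$h_t^\pm=1/(4\pi j)\ge1/(8\pi)$.
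\end{proof}

Averaging the first-order term against $\mu_t$ produces the differential
operator of the limiting model.

\begin{lemma}\label{lem:average}
For every function $a=a(t)$ in $C^1(\R)$,
\[
\int_K\mu_t\,\cB^-(a\mu)\,d\bxi=\frac{\gamma\,(\gamma a)'}{4\pi}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:H}, $h_t^-$ is the sum of $\gamma^2/(4\pi)$ and an odd function. So
if $w$ is even in $\bxi$, the even part of $\cH^-w$ is
$\frac{\gamma^2}{4\pi}\int w\,d\bxi$. The functions $a\mu$ and $\partial_t(a\mu)$
are even, with integrals $a$ and $a'$. Since taking the even part commutes with
$\partial_t$, the even part of $\cB^-(a\mu)$ is
\[
\frac{(\gamma^2a)'+\gamma^2a'}{8\pi}=\frac{\gamma\,(\gamma a)'}{4\pi}.
\]
The claim follows because $\mu_t$ is even and has integral $1$.
\end{proof}

\begin{theorem}\label{thm:limit}
Under the hypotheses of Section~\ref{sec:formulation}, and with the
coupling~\eqref{eq:coupling}, the solutions of~\eqref{eq:model} satisfy
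\[
u_\eps\longrightarrow\uin+E*\bigl(q(t)\delta_{\by(t)}\bigr)
\quad\text{in }\mathcal D'(\R^3\times(0,T))\quad\text{as }\eps\to0,
\]
where $q$ is the unique Lipschitz solution on $[0,T]$ of
\begin{equation}\label{eq:response}
\frac{\gamma^2}{4\pi c}q'
+\Bigl(\alpha+\frac{\gamma^4\,\by'\cdot\by''}{4\pi c^3}\Bigr)q
=\uin(\by(t),t),\qquad q(0)=0,
\end{equation}
extended by zero to $t<0$. The equation holds almost everywhere, and at every
$t\ne T_0$ if $\alpha\in C([0,T])$.
\end{theorem}

\begin{proof}
Since $\gamma'=\gamma^3\,\by'\cdot\by''/c^2$, the equation
in~\eqref{eq:response} reads $\gamma(\gamma q)'/(4\pi c)+\alpha q=F$. This form
is compatible with the change of time variable, so we return to $c=1$. On $D$,
put
\[
P_\eps(\bxi,t)=\eps\,u_\eps(\by(t)+\eps\bxi,t),\qquad
Q_\eps=\lambda_\eps mP_\eps,
\]
and extend both functions by zero. Then $V_\eps u_\eps=(Q_\eps)^\eps$ for $t<T$,
and \eqref{eq:volterra} gives
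\begin{equation}\label{eq:inner}
P_\eps=\cG_\eps^+(\lambda_\eps mP_\eps)+\eps F_\eps\qquad\text{on }D.
\end{equation}
Below, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(D)$.

\smallskip\noindent\textbf{Step 1. A uniform bound.}

Let $W=e^{Mt}\psi$ with $M>0$, and let $A=\|\lambda_1/\lambda_0\|_\infty$. For
small $\eps$ we have $0\le\lambda_\eps mW\le(1+A\eps)e^{Mt}\mu$. Hence,
by~\eqref{eq:expansion},
\begin{align*}
\cG_\eps^+(\lambda_\eps mW)&\le(1+A\eps)\,\cG_\eps^+(e^{Mt}\mu)\\
&=W-\eps e^{Mt}\bigl(M\cH^+\mu+\cB^+\mu-A\psi\bigr)+o(\eps)
\end{align*}
uniformly on $D$, for each fixed $M$. By~\eqref{eq:H}, $\cH^+\mu\ge1/(8\pi)$, so
we can fix $M$ such that the last bracket is at least $C_0+1$ on $D$. Then, for
all small $\eps$,
\[
\cG_\eps^+(\lambda_\eps mW)+\eps|F_\eps|\le W\qquad\text{on }D.
\]
Since $\cG_\eps^+$ preserves nonnegativity, the map
$P\mapsto\cG_\eps^+(\lambda_\eps mP)+\eps F_\eps$ preserves the bound $|P|\le W$
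for functions on $D$ extended by zero. Its iterates starting at $0$ converge to
$P_\eps$ by Section~\ref{sec:model}. Thus $|P_\eps|\le W$ on $D$.

\smallskip\noindent\textbf{Step 2. The shape of a weak limit.}

By Step~1, every sequence $\eps\to0$ has a subsequence along which
$P_\eps\rightharpoonup P$ weakly in $L^2(D)$, with $P$ bounded. Then
$Q_\eps\rightharpoonup Q=\lambda_0mP$. Let $w\in C_c(\R^3\times\R)$ be supported
in $K\times(-\infty,T)$. Since $\cG_\eps^+Q_\eps$ vanishes for $t<0$,
equation~\eqref{eq:inner} and reciprocity give
\begin{equation}\label{eq:weak}
\langle P_\eps,w\rangle=\langle Q_\eps,\cG_\eps^-w\rangle
+\eps\langle F_\eps,w\rangle.
\end{equation}
By Lemma~\ref{lem:expansion}, the limit of this identity is
$\langle P,w\rangle=\langle Q,g_t*w\rangle=\langle g_t*Q,w\rangle$. Hence
$\cT_tP(\cdot,t)=\nu_tP(\cdot,t)$ for almost every $t$. As $\nu_t$ is simple,
\begin{equation}\label{eq:shape}
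mP=q(t)\,m\psi,\qquad Q=q(t)\,\mu,
\end{equation}
where $q=\int_KQ\,d\bxi\in L^\infty(0,T)$.

\smallskip\noindent\textbf{Step 3. The equation for $q$.}

In~\eqref{eq:weak}, take $w=a\mu$ with $a\in C_c^1((-\infty,T))$. The left-hand
side is $\langle\lambda_0mP_\eps,a\psi\rangle$. By~\eqref{eq:expansion} and
Step~1, the right-hand side is
\[
\langle\lambda_\eps mP_\eps,a\psi\rangle
+\eps\langle Q_\eps,\cB^-(a\mu)\rangle
+\eps\langle F_\eps,a\mu\rangle+o(\eps).
\]
Subtracting and dividing by $\eps$, we obtain
\[
\langle\lambda_1mP_\eps,a\psi\rangle+\langle Q_\eps,\cB^-(a\mu)\rangle
+\langle F_\eps,a\mu\rangle=o(1).
\]
We pass to the limit using~\eqref{eq:shape} and~\eqref{eq:forcing}. Since
$\lambda_1J_t=-\alpha$, Lemma~\ref{lem:average} yields
\[
\int_0^T\Bigl(-\alpha qa+\frac{\gamma q\,(\gamma a)'}{4\pi}+Fa\Bigr)dt=0.
\]
Here $\gamma a$ ranges over all of $C_c^1((-\infty,T))$. With $q$ and $F$
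extended by zero to $t<0$, this says that
\[
(\gamma q)'=4\pi\gamma^{-1}(F-\alpha q)\qquad\text{in }\mathcal D'((-\infty,T)).
\]
The right-hand side is bounded. Thus $\gamma q$ has a Lipschitz representative,
which vanishes for $t\le0$, and $q$ solves~\eqref{eq:response}. If $\alpha$ is
continuous on $[0,T]$, the right-hand side is continuous there except at $T_0$,
so the equation holds at every $t\ne T_0$. The linear
problem~\eqref{eq:response} has only one solution. Hence the whole family
$Q_\eps$ converges weakly to $q\mu$.

\smallskip\noindent\textbf{Step 4. Convergence of the field.}

For $\Phi\in C_c^\infty(\R^3\times(0,T))$, the function $\Psi=E^-*\Phi$ is
smooth. By~\eqref{eq:volterra}, reciprocity, and Step~3,
\begin{align*}
\iint(u_\eps-\uin)\,\Phi\,d\bx\,dt
&=\iint_DQ_\eps(\bxi,t)\,\Psi(\by(t)+\eps\bxi,t)\,d\bxi\,dt\\
&\longrightarrow\int_0^Tq(t)\,\Psi(\by(t),t)\,dt.
\end{align*}
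The last integral is the value of $E*(q(t)\delta_{\by(t)})$ on $\Phi$.
\end{proof}

\begin{remark}
Theorem~3.5 of~\cite{LHL} is contained in the case where $\by$ is $C^4$, $m$ is
smooth, $\varphi$ is $C^1$ and positive, and $\alpha$ is continuous and
nonnegative. In that case, the proof in~\cite{LHL} also shows along the way that
$P_\eps$ converges uniformly. This is not part of the statement of that theorem,
and we neither use nor reprove it.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the moving point-scatterer model of Li, Hu, and Liu from the
single expansion~\eqref{eq:expansion}. Its retarded version, applied to
$e^{Mt}\mu$, bounds the rescaled solutions. Its advanced version, applied to
$a(t)\mu$, gives the weak form of the equation for the scattering strength. The
argument uses only two derivatives of the trajectory, which is the number that
appears in the limiting equation.

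\end{document}
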